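\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{assumption}[satz]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[satz]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\weak}{\xrightarrow{\ \mathcal{D}\ }}
\allowdisplaybreaks

\begin{document}

\title{A short proof of asymptotic normality for a measure of\\
stationarity in long-memory processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
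\maketitle

\begin{abstract}
The empirical measure of stationarity studied by Sen, Preu\ss\ and Dette consists of two
sums of products of local periodograms. They showed that these sums are jointly
asymptotically normal for locally stationary Gaussian processes with long-memory
parameter below $1/8$, by estimating cumulants of every order. We give a short proof
without cumulants. It rests on one elementary inequality: the variance of the sum of the
fourth powers of the coordinates of a centered Gaussian vector with covariance matrix $R$
is at most $96\tr R^4$. This allows us to replace the data by a process whose local
periodogram ordinates are independent, and Lyapunov's theorem applies. The bias is
obtained by projecting covariance matrices onto the circulant matrices. The theorem is
recovered in full, under fewer assumptions and with a sharper bound for the bias term.
\end{abstract}

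\section{Introduction}

Many methods of time series analysis presuppose that the second-order structure of the
data does not change over time. This is hard to judge if the sample autocovariances decay
slowly, because such a decay can be caused by long memory as well as by non-stationarity
[see \cite{mikosch}]. The locally stationary processes of \cite{dahlhaus} provide a
framework in which the question can be tested. They have a time varying spectral density
$f(u,\lambda)$, and the size of its dependence on the rescaled time $u$ is measured by
\begin{equation}\label{D2}
D^2:=\int_0^1\int_{-\pi}^{\pi}\bigl(f(u,\lambda)-\bar f(\lambda)\bigr)^2\dd\lambda\dd u,
\qquad \bar f(\lambda):=\int_0^1 f(u,\lambda)\dd u .
\end{equation}
\cite{paparoditis} based a test on a distance of this type and on smoothed local
periodograms, while \cite{dpv} estimated $D^2$ without smoothing. Both papers deal with
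short memory. \cite{spd} extended the second approach to long memory. Their main result,
Theorem 3.2, states that the two components of the estimator are jointly asymptotically
normal if the long-memory parameter stays below $1/8$ [all references to that paper
are to its arXiv version of March 2013].

The only proof of this theorem known to us is the original one. It expands the estimator
in the innovations, evaluates the resulting multiple sums for the mean and the variance,
and bounds all higher cumulants by summing along indecomposable partitions. Cumulants are
also used by \cite{sakhno} for integrated powers of the periodogram of a stationary
process. Her results do not cover the present statistics, and sums over the Fourier
frequencies do not even have the same limiting variance as the corresponding integrals
[see \cite{deochen} and Remark 3.6 in \cite{spd}].

In this paper we give a proof in which the central limit theorem and the limiting
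covariance matrix come from independent exponential random variables. The starting point
is the inequality
\begin{equation}\label{key}
\Var\Bigl(\sum_a \xi_a^4\Bigr)\le 96\,\tr R^4
\end{equation}
for a centered Gaussian vector $\xi$ with covariance matrix $R$. Its right hand side is
invariant under orthogonal transformations. The left hand side can therefore be used in
the frequency domain, where the statistics are simple, and the right hand side can be
bounded in the time domain, where the assumptions are made. It follows that the
fluctuations of the estimator depend continuously on the moving average coefficients
in the $\ell^{8/7}$-norm, and this norm is finite for coefficients of size $l^{d-1}$
exactly if $d<1/8$. We may thus truncate the filter, freeze it on each block and make it
circular, after which the local periodogram ordinates are independent. The mean is
treated separately by a least squares argument.

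Several ingredients have well-known predecessors. Combining a Schatten norm bound with an
approximation by trigonometric polynomials is the method of \cite{avram} for Toeplitz
quadratic forms; see also \cite{gs} for the approximation method and \cite{bbe} for a
recent use of trace inequalities for quadratic forms. Comparing the periodogram with that
of the innovations goes back to \cite{bartlett}. This was carried out by \cite{fms} for
nonlinear functionals under short memory, and by \cite{gk} for linear functionals under
long memory. The first step in the proof of \eqref{key} is the usual covariance bound
for functions of Hermite rank two [see \cite{arcones}]. The two circulant approximations
in our treatment of the mean are those of \cite{strang} and \cite{chan}, and the Taylor
expansion at the block midpoints is also used by \cite{spd}. Our contribution is the
comparison inequality for quartic statistics in Theorem \ref{comparison} and the way
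these tools are combined. Apart from textbook facts, no result of earlier work is used.

Section \ref{sec:model} introduces the model and the estimator, and Section
\ref{sec:main} states the theorem. The proof is given in Section \ref{sec:proofs}, with
two elementary lemmas collected in Section \ref{sec:lemmas}. We do not discuss the
bootstrap procedure of \cite{spd}.

\section{Locally stationary long-memory processes and the measure of stationarity}
\label{sec:model}

We write $\jb{l}:=1+|l|$. The letter $C$ stands for constants which may change from line
to line, but do not depend on the sample size, the block length or any running index.

\begin{assumption}\label{ass}
The observations $X=(X_{1,T},\dots,X_{T,T})^\top$ are given by
\[
X_{t,T}=\sum_{l=0}^\infty\psi_{t,T,l}Z_{t-l},
\]
where the $Z_t$, $t\in\Z$, are independent standard normal random variables. There are a
number $d\in(0,1/4)$ and twice continuously differentiable functions
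$\psi_l:[0,1]\to\R$ such that, for all $l\ge0$, $1\le t\le T$ and $u\in[0,1]$,
\begin{align}
|\psi_{t,T,l}-\psi_l(t/T)|&\le C\,T^{-1}\jb{l}^{d-1},\label{A1}\\
|\psi_l^{(r)}(u)|&\le C\log^r(l+2)\,\jb{l}^{d-1}\qquad(r=0,1,2).\label{A2}
\end{align}
\end{assumption}

These conditions follow from Assumption 2.1 of \cite{spd}, with $d$ equal to the supremum
$d_\infty>0$ of their time varying long-memory parameter. Indeed, \eqref{A1} is their
condition (2.3). The cases $r=0,1,2$ of \eqref{A2} follow from their conditions (2.4),
(2.6) and (2.7) for large $l$, and from continuity for the remaining $l$.

The time varying spectral density and the local autocovariances are
\[
f(u,\lambda):=\frac1{2\pi}\Bigl|\sum_{l=0}^\infty\psi_l(u)e^{-il\lambda}\Bigr|^2,\qquad
\gamma(u,h):=\sum_{l=0}^\infty\psi_l(u)\psi_{l+|h|}(u)
=\int_{-\pi}^\pi f(u,\lambda)e^{ih\lambda}\dd\lambda .
\]
Let $T=NM$ with $N$ even. We divide the time axis into the blocks
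$B_j:=\{(j-1)N+1,\dots,jN\}$ and put $u_j:=(j-\frac12)/M$ for $j=1,\dots,M$. For
$x\in\R^T$ the local Fourier transforms and local periodograms at the frequencies
$\lambda_k:=2\pi k/N$ are
\[
J_{jk}(x):=\frac1{\sqrt{2\pi N}}\sum_{s=0}^{N-1}x_{(j-1)N+1+s}\,e^{-is\lambda_k},
\qquad I_{jk}(x):=|J_{jk}(x)|^2 .
\]
We consider the quartic forms
\[
\hat F_1(x):=\frac1T\sum_{j=1}^M\sum_{k=1}^{N/2}I_{jk}(x)^2,\qquad
\hat F_2(x):=\frac1N\sum_{k=1}^{N/2}\Bigl(\frac1M\sum_{j=1}^MI_{jk}(x)\Bigr)^2
\]
and write $\hat F:=(\hat F_1,\hat F_2)^\top$. The statistics $\hat F_{1,T}$ and
$\hat F_{2,T}$ of \cite{spd} are $\hat F_1(X)$ and $\hat F_2(X)$, and their estimator of
\eqref{D2} is $\hat D_T^2:=2\pi\hat F_1(X)-4\pi\hat F_2(X)$.

\section{Weak convergence}\label{sec:main}

The centering is expressed in terms of
\[
F_{1,T}:=\frac1{2\pi M}\sum_{j=1}^M\int_{-\pi}^\pi f^2(u_j,\lambda)\dd\lambda,\qquad
F_{2,T}:=\frac1{4\pi}\int_{-\pi}^\pi\Bigl(\frac1M\sum_{j=1}^Mf(u_j,\lambda)\Bigr)^2\dd\lambda
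\]
and $d_{N,T}:=F_{1,T}/(2M)$. The limiting covariance matrix is
\begin{equation}\label{Sigma}
\Sigma(f):=\frac1\pi\int_{-\pi}^\pi\int_0^1
\begin{pmatrix}
5f^4(u,\lambda)&2\bar f(\lambda)f^3(u,\lambda)\\[2pt]
2\bar f(\lambda)f^3(u,\lambda)&\bar f^{\,2}(\lambda)f^2(u,\lambda)
\end{pmatrix}\dd u\dd\lambda .
\end{equation}

\begin{satz}\label{main}
Let Assumption \ref{ass} hold with $d<1/8$, and let
\begin{equation}\label{rates}
N\to\infty,\qquad \frac NT\to0,\qquad \frac{\sqrt T}{N^{1-4d}}\to0 .
\end{equation}
Then there are deterministic vectors $\boldsymbol{C}_T=O(N^2/T^2)$ such that
\[
\sqrt T\,\bigl\{\hat F(X)-(F_{1,T},\,F_{2,T}+d_{N,T})^\top-\boldsymbol{C}_T\bigr\}
\weak\mathcal N\bigl(0,\Sigma(f)\bigr).
\]
If $f(u,\lambda)$ does not depend on $u$, and in particular if the functions $\psi_l$ are
constant, then $\boldsymbol{C}_T=0$.
\end{satz}

Multiplication by the row vector $a^\top:=(2\pi,-4\pi)$ gives the limit law of the
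empirical measure of stationarity.

\begin{kor}
In the situation of Theorem \ref{main},
\[
\sqrt T\,\bigl(\hat D_T^2-2\pi F_{1,T}+4\pi F_{2,T}+4\pi d_{N,T}-a^\top\boldsymbol{C}_T\bigr)
\weak\mathcal N\bigl(0,a^\top\Sigma(f)a\bigr).
\]
If $f$ does not depend on $u$, this reads
$\sqrt T(\hat D_T^2+4\pi d_{N,T})\weak
\mathcal N\bigl(0,4\pi\int_{-\pi}^\pi f^4(\lambda)\dd\lambda\bigr)$.
\end{kor}

\begin{rem}
Theorem \ref{main} contains Theorem 3.2 of \cite{spd}, where the bound for
$\boldsymbol{C}_T$ has the additional term $\log(N)/(MN^{1-4d})$. We need neither their
asymptotic expansion of $\psi_l(u)$ nor their smoothness conditions on $f$. Moreover, the
last condition in \eqref{rates} serves only to control the bias. Centered at its
expectation, $\hat F(X)$ is asymptotically normal whenever $N,M\to\infty$ [see Theorem
\ref{clt}].
\end{rem}

\section{Appendix: technical details}\label{sec:proofs}

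We write $\sd$ for the standard deviation, which is a seminorm. For a centered real
Gaussian vector $\xi$ of any finite dimension, with covariance matrix $R$, we define
\[
\|\xi\|_*:=\bigl(T^{-1}\tr R^4\bigr)^{1/8}.
\]
If $\xi=BW$ with a standard normal vector $W$, then $T^{1/8}\|\xi\|_*$ is the Schatten
$8$-norm of $B$, that is, the $\ell^8$-norm of its singular values. Jointly Gaussian
vectors can be represented with the same $W$. Hence the basic properties of Schatten norms
[see \cite{bhatia}, Section IV.2] give
\begin{equation}\label{schatten}
\|\xi+\eta\|_*\le\|\xi\|_*+\|\eta\|_*,\qquad \|P\xi\|_*\le\|P\|_{\rm op}\|\xi\|_*
\end{equation}
for jointly Gaussian $\xi,\eta$ and deterministic matrices $P$. The proof of Theorem
\ref{main} consists of the following three results.

\begin{satz}\label{comparison}
There is an absolute constant $C$ such that any centered, jointly Gaussian vectors $X,Y$
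in $\R^T$ satisfy
\[
\sqrt T\,\sd\bigl(\hat F_i(X)-\hat F_i(Y)\bigr)
\le C\,\|X-Y\|_*\bigl(\|X\|_*+\|Y\|_*\bigr)^3\qquad(i=1,2).
\]
\end{satz}

\begin{satz}\label{clt}
If Assumption \ref{ass} holds with $d<1/8$ and $N,M\to\infty$, then
\[
\sqrt T\,\bigl(\hat F(X)-\E\hat F(X)\bigr)\weak\mathcal N\bigl(0,\Sigma(f)\bigr).
\]
\end{satz}

\begin{satz}\label{bias}
Let Assumption \ref{ass} hold and fix $\delta\in(d,1/4)$. Put $\kappa:=0$ if $f$ does not
depend on $u$, and $\kappa:=1$ otherwise. Then
\[
\E\hat F(X)=(F_{1,T},\,F_{2,T}+d_{N,T})^\top+O(r_T),\qquad
r_T:=\kappa M^{-2}+N^{4d-1}+N^{4\delta}/T .
\]
\end{satz}

\subsection{Proof of Theorem \ref{comparison}}

We first prove \eqref{key}. By Wick's formula,
\[
\Cov(\xi_a^4,\xi_b^4)=72R_{aa}R_{bb}R_{ab}^2+24R_{ab}^4
\le96R_{aa}R_{bb}R_{ab}^2\le48\,(R_{aa}^2+R_{bb}^2)R_{ab}^2 .
\]
Every symmetric matrix $A$ satisfies $A_{aa}^2\le(A^2)_{aa}$. Summing over $a,b$ and using
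this for $A=R$ and $A=R^2$, we obtain
\[
\Var\Bigl(\sum_a\xi_a^4\Bigr)\le96\sum_aR_{aa}^2(R^2)_{aa}
\le96\sum_a\bigl((R^2)_{aa}\bigr)^2\le96\tr R^4=96\,T\,\|\xi\|_*^8 .
\]
This extends to four centered, jointly Gaussian vectors of the same dimension:
\begin{equation}\label{multi}
\sd\Bigl(\sum_a\xi_a^{(1)}\xi_a^{(2)}\xi_a^{(3)}\xi_a^{(4)}\Bigr)
\le C\sqrt T\,\prod_{i=1}^4\|\xi^{(i)}\|_* .
\end{equation}
Indeed, by homogeneity we may assume that all four norms equal one. Then \eqref{multi}
follows from \eqref{key}, \eqref{schatten} and the polarization identity
\[
x_1x_2x_3x_4=\frac1{2^4\,4!}\sum_{\varepsilon\in\{-1,1\}^4}
\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4\,
(\varepsilon_1x_1+\dots+\varepsilon_4x_4)^4 .
\]

Now let $H_h(x):=\sum_{j=1}^M\sum_{k=1}^{N/2}I_{jk}(x)I_{j+h,k}(x)$, where $j+h$ is taken
modulo $M$. Then
\[
T\hat F_1=H_0,\qquad T\hat F_2=\frac1M\sum_{h=0}^{M-1}H_h .
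\]
Each $H_h(x)$ is a sum of four expressions $\sum_a(Px)_a^2(Qx)_a^2$. Here $a=(j,k)$, and
$(Px)_a$ and $(Qx)_a$ are real or imaginary parts of $J_{jk}(x)$ and $J_{j+h,k}(x)$. By
Parseval's identity on each block, $P$ and $Q$ have operator norm at most one. Replace $X$
by $Y$ in the four linear factors, one at a time. Each difference has the form considered
in \eqref{multi}, with one factor built from $X-Y$ and three from $X$ or $Y$. Therefore
\[
\sd\bigl(H_h(X)-H_h(Y)\bigr)\le C\sqrt T\,\|X-Y\|_*\bigl(\|X\|_*+\|Y\|_*\bigr)^3
\]
for every $h$, and the assertion follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{clt}}

Since $d<1/8$, the sequence $(\jb{l}^{d-1})_{l\ge0}$ belongs to $\ell^{8/7}$. The
$\ell^{8/7}$-norm $\varepsilon_m$ of its tail $(\jb{l}^{d-1})_{l>m}$ therefore tends to
zero. Fix $m$, let $N>m$, and denote by $C_m$ constants which may depend on $m$.

\medskip\noindent
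{\bf Step 1: approximation by a circular moving average.} For $t\in B_j$ define
\[
\tilde Y_t:=\sum_{l=0}^m\psi_l(u_j)Z_{t-l}.
\]
Let $Y_t$ be the same sum with $Z_{t-l}$ replaced by $Z_{t-l+N}$ whenever
$t-l\notin B_j$. We apply Lemma \ref{envelope} three times. First, $\|X\|_*\le C$.
Second, by \eqref{A1} and \eqref{A2}, the coefficients of $X-\tilde Y$ are bounded by
$C_m/M$ for $l\le m$ and by $C\jb{l}^{d-1}$ for $l>m$. Third, $\tilde Y-Y$ vanishes outside
the first $m$ points of each block, and its coefficients are bounded by $C\jb{l}^{d-1}$ at
the lags $l$ and $l-N$ for $0\le l\le m$, and are zero at all other lags. Consequently,
\[
\|X-Y\|_*\le C\varepsilon_m+C_m/M+C(m/N)^{1/8},
\]
and Theorem \ref{comparison} yields
\begin{equation}\label{approx}
\lim_{m\to\infty}\limsup_{T\to\infty}\;T\Var\bigl(\hat F_i(X)-\hat F_i(Y)\bigr)=0
\qquad(i=1,2).
\end{equation}

\medskip\noindent
{\bf Step 2: the limit for fixed $m$.} On each block, $Y$ is a circular convolution of
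the innovations of this block. With $Z:=(Z_1,\dots,Z_T)^\top$ and
$f_m(u,\lambda):=\frac1{2\pi}|\sum_{l=0}^m\psi_l(u)e^{-il\lambda}|^2$, we thus have
\[
I_{jk}(Y)=g_{jk}E_{jk},\qquad g_{jk}:=f_m(u_j,\lambda_k),\qquad E_{jk}:=2\pi I_{jk}(Z).
\]
For $1\le j\le M$ and $1\le k\le N/2$ the variables $E_{jk}$ are independent. They are
standard exponential for $k<N/2$ and $\chi_1^2$-distributed for $k=N/2$. Put
$\bar g_k:=M^{-1}\sum_jg_{jk}$ and $S_k:=M^{-1}\sum_jg_{jk}(E_{jk}-1)$, so that
\[
\hat F_2(Y)=\frac1N\sum_{k=1}^{N/2}\bigl(\bar g_k^2+2\bar g_kS_k+S_k^2\bigr).
\]
The $S_k$ are independent and $\E S_k^4\le C_m/M^2$. Hence
$T\Var(N^{-1}\sum_kS_k^2)\le C_m/M\to0$, and
\[
\sqrt T\,\bigl(\hat F(Y)-\E\hat F(Y)\bigr)
=\frac1{\sqrt T}\sum_{j=1}^M\sum_{k=1}^{N/2}
\begin{pmatrix}g_{jk}^2\,(E_{jk}^2-\E E_{jk}^2)\\[2pt]
2\bar g_kg_{jk}\,(E_{jk}-1)\end{pmatrix}+o_P(1).
\]
The $T/2$ summands are independent and centered, with third absolute moments at most
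$C_m$. A standard exponential variable $E$ satisfies $\Var(E^2)=20$, $\Cov(E^2,E)=4$ and
$\Var(E)=1$. The covariance matrix of the normalized sum is therefore
\[
\frac1T\sum_{j=1}^M\sum_{k=1}^{N/2}
\begin{pmatrix}20g_{jk}^4&8\bar g_kg_{jk}^3\\[2pt]
8\bar g_kg_{jk}^3&4\bar g_k^2g_{jk}^2\end{pmatrix}+O(1/N),
\]
where the remainder accounts for $k=N/2$. As $f_m$ is continuous and even in $\lambda$,
these Riemann sums converge, with $T^{-1}\sum_{j,k}$ turning into
$\frac1{4\pi}\int_{-\pi}^\pi\int_0^1$. The limit is $\Sigma(f_m)$. By Lyapunov's theorem,
\begin{equation}\label{cltm}
\sqrt T\,\bigl(\hat F(Y)-\E\hat F(Y)\bigr)\weak\mathcal N\bigl(0,\Sigma(f_m)\bigr).
\end{equation}

\medskip\noindent
{\bf Step 3: removing the truncation.} The Hausdorff--Young inequality bounds the
$L^8$-norm of a Fourier series by a constant times the $\ell^{8/7}$-norm of its
coefficients. Thus $\sum_{l\le m}\psi_l(u)e^{-il\lambda}$ converges in $L^8[-\pi,\pi]$,
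uniformly in $u$, and $f_m\to f$ in $L^4([0,1]\times[-\pi,\pi])$. By H\"older's
inequality, the entries of \eqref{Sigma} are finite and continuous on this space. Hence
$\Sigma(f_m)\to\Sigma(f)$.

Finally, recall that $U_T\weak U$ if $U_{T,m}\weak U_m$ for each $m$, $U_m\weak U$, and
$\lim_m\limsup_TP(|U_T-U_{T,m}|>\eta)=0$ for all $\eta>0$ [\cite{billingsley}, Theorem
3.2]. These conditions are provided by \eqref{cltm}, the convergence of $\Sigma(f_m)$, and
\eqref{approx} with Chebyshev's inequality. \hfill$\Box$

\subsection{Proof of Theorem \ref{bias}}

We omit the argument $X$ and write
$\Phi_{jj'}:=\int_{-\pi}^\pi f(u_j,\lambda)f(u_{j'},\lambda)\dd\lambda$. It suffices to
show, uniformly in $j$ and $j'$, that
\begin{equation}\label{goal}
\frac1N\sum_{k=1}^{N/2}\E[I_{jk}I_{j'k}]
=\frac{1+1_{\{j=j'\}}}{4\pi}\,\Phi_{jj'}+O(r_T).
\end{equation}
Averaging \eqref{goal} over the pairs with $j=j'$ gives the assertion for $\hat F_1$, and
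averaging over all pairs gives the assertion for $\hat F_2$.

Let $\Gamma$ be the covariance matrix of $X$, let $K^{jj'}$ be its submatrix on
$B_j\times B_{j'}$, and put $K^j:=K^{jj}$. We equip the $N\times N$ matrices with the inner
product $(A,B):=N^{-1}\tr(AB^*)$ and its norm $\|\cdot\|$, and denote by $\Pi$ the
orthogonal projection onto the circulant matrices. We claim that
\begin{align}
\|K^{jj'}\|^2&=O(r_T)\qquad(j\ne j'),\label{K1}\\
\|K^j-\Pi K^j\|^2&=O(r_T),\label{K2}\\
(K^j,K^{j'})&=2\pi\Phi_{jj'}+O(r_T).\label{K3}
\end{align}

\noindent
{\bf Proof of \eqref{goal}, given \eqref{K1}--\eqref{K3}:} Let
$U:=(N^{-1/2}e^{-is\lambda_k})_{k,s=0}^{N-1}$ be the unitary Fourier matrix. The map
$A\mapsto\hat A:=UAU^*$ preserves the inner product and takes the circulant matrices onto
the diagonal ones. Hence $\widehat{\Pi A}$ is the diagonal part of $\hat A$. With
frequencies read modulo $N$, we have
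$2\pi\E[J_{jk}\overline{J_{j'k'}}]=\hat K^{jj'}_{kk'}$ and $\overline{J_{jk}}=J_{j,-k}$.
Wick's formula gives
\begin{equation}\label{wick}
4\pi^2\,\E[I_{jk}I_{j'k}]
=\hat K^j_{kk}\hat K^{j'}_{kk}+|\hat K^{jj'}_{kk}|^2+|\hat K^{jj'}_{k,-k}|^2 .
\end{equation}
By Lemma \ref{cov}a), every entry of $\hat K^{jj'}$ is bounded by
$N^{-1}\sum_{s\in B_j,\,t\in B_{j'}}|\Gamma_{st}|\le CN^{2d}$. In the sums below we may
therefore add or remove the frequencies $k=0$ and $k=N/2$ at the cost $O(N^{4d-1})$.

The first term in \eqref{wick} is even in $k$. By \eqref{K2} and \eqref{K3} it contributes
\[
\frac1N\sum_{k=1}^{N/2}\hat K^j_{kk}\hat K^{j'}_{kk}
=\tfrac12(\Pi K^j,\Pi K^{j'})+O(r_T)
=\tfrac12(K^j,K^{j'})+O(r_T)=\pi\Phi_{jj'}+O(r_T),
\]
where we used $(A,B)-(\Pi A,\Pi B)=(A-\Pi A,B-\Pi B)$. If $j\ne j'$, the other two terms
contribute at most $2\|K^{jj'}\|^2$, which is $O(r_T)$ by \eqref{K1}. If $j=j'$, the
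second term equals the first. The third is then, for $0<k<N/2$, the squared modulus of an
off-diagonal entry of $\hat K^j$, so it contributes at most $\|K^j-\Pi K^j\|^2=O(r_T)$.
This proves \eqref{goal}.

\medskip
For the three claims we use Lemma \ref{cov}, the convergence of
$\sum_h\jb{h}^{4\delta-2}$, and the bound
\begin{equation}\label{tail}
\sum_{h\in\Z}\min(|h|/N,1)\,\jb{h}^{4d-2}\le CN^{4d-1}.
\end{equation}
We write $h=s-t$ and $v_{st}:=(s+t-1)/(2T)$. For $s,t\in B_j$ the numbers
$x_{st}:=v_{st}-u_j$ satisfy $|x_{st}|\le1/(2M)$, and by symmetry they sum to zero along
each diagonal $s-t=h$ of the block.

\medskip\noindent
{\bf Proof of \eqref{K1}:} At most $\min(|h|,N)$ pairs in $B_j\times B_{j'}$ have lag $h$.
Now apply Lemma \ref{cov}a) and \eqref{tail}.

\medskip\noindent
{\bf Proof of \eqref{K2}:} It is enough to find one circulant matrix close to $K^j$. Let
$G$ be the Toeplitz matrix with entries $\gamma(u_j,h)$, and let $G_\circ$ be the
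circulant matrix with entries $\gamma(u_j,\min(|h|,N-|h|))$. By Lemma \ref{cov}b) and c),
\[
\|K^j-G\|^2\le C\sum_{|h|<N}
\bigl(\kappa M^{-2}\jb{h}^{4\delta-2}+T^{-2}\jb{h}^{4\delta}\bigr)=O(r_T).
\]
The matrices $G$ and $G_\circ$ differ only where $|h|=N-n$ with $1\le n<N/2$. For each $n$
there are $2n$ such entries, and they differ by at most $C\jb{n}^{2d-1}$. Thus
$\|G-G_\circ\|^2\le CN^{4d-1}$ by \eqref{tail}.

\medskip\noindent
{\bf Proof of \eqref{K3}:} Let $\varphi_h(x):=\gamma(u_j+x,h)\gamma(u_{j'}+x,h)$ for
$|x|\le1/(2M)$. By Lemma \ref{cov}a) and c), the product of corresponding entries of $K^j$
and $K^{j'}$ equals $\varphi_h(x_{st})+O(T^{-1}\jb{h}^{4\delta-1})$, so that
\[
(K^j,K^{j'})=\frac1N\sum_{s,t\in B_j}\varphi_{s-t}(x_{st})+O(N^{4\delta}/T).
\]
Expand $\varphi_h$ at $0$. The linear terms cancel along each diagonal, and
$|\varphi_h''|\le C\kappa\jb{h}^{4\delta-2}$ by Lemma \ref{cov}a) and b). Using
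\eqref{tail} once more, we get
\[
(K^j,K^{j'})=\sum_{|h|<N}\Bigl(1-\frac{|h|}N\Bigr)\varphi_h(0)+O(r_T)
=\sum_{h\in\Z}\gamma(u_j,h)\gamma(u_{j'},h)+O(r_T).
\]
The last sum equals $2\pi\Phi_{jj'}$ by Parseval's identity. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

Choose $\delta\in(d,1/8)$. Then \eqref{rates} and $N\le T$ imply
$N^{4d-1}+N^{4\delta}/T=o(T^{-1/2})$. Put
\[
b_T:=\E\hat F(X)-(F_{1,T},\,F_{2,T}+d_{N,T})^\top,\qquad
\boldsymbol{C}_T:=\frac{\kappa M^{-2}}{r_T}\,b_T .
\]
By Theorem \ref{bias} we have $b_T=O(r_T)$. Hence
$\boldsymbol{C}_T=O(M^{-2})=O(N^2/T^2)$, and $\boldsymbol{C}_T=0$ if $f$ does not depend on
$u$. Moreover, $b_T-\boldsymbol{C}_T=O(N^{4d-1}+N^{4\delta}/T)=o(T^{-1/2})$. The assertion
now follows from Theorem \ref{clt}. \hfill$\Box$

\section{Appendix: auxiliary lemmas}\label{sec:lemmas}

\begin{lem}\label{envelope}
Let $V_t=\sum_{l\in\Z}b_{t,l}Z_{t-l}$ for $t=1,\dots,T$, where $|b_{t,l}|\le\beta_l$ and
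$\beta\in\ell^{8/7}(\Z)$. If all but at most $n$ of the $V_t$ vanish, then
\[
\|V\|_*\le(n/T)^{1/8}\,\|\beta\|_{8/7}.
\]
\end{lem}

\noindent
{\bf Proof:} The covariance matrix $R$ of $V$ satisfies $|R_{st}|\le\rho(s-t)$, where
$\rho(h):=\sum_l\beta_l\beta_{l+h}$. At most $n$ diagonal entries of $R^4$ are different
from zero, and each is bounded by $(\rho*\rho*\rho*\rho)(0)$. Young's inequality
$\|a*b\|_r\le\|a\|_p\|b\|_q$, valid for $1+1/r=1/p+1/q$, gives
\[
(\rho*\rho*\rho*\rho)(0)=\|\rho*\rho\|_2^2\le\|\rho\|_{4/3}^4\le\|\beta\|_{8/7}^8 .
\]
Hence $\tr R^4\le n\|\beta\|_{8/7}^8$. \hfill$\Box$

\begin{lem}\label{cov}
In the setting of Theorem \ref{bias}, let $\Gamma_{st}:=\E[X_{s,T}X_{t,T}]$ and
$v_{st}:=(s+t-1)/(2T)$. For all $u\in[0,1]$, $h\in\Z$ and $1\le s,t\le T$:
\begin{itemize}
\item[a)] $|\gamma(u,h)|\le C\jb{h}^{2d-1}$ and $|\Gamma_{st}|\le C\jb{s-t}^{2d-1}$,
\item[b)] $|\partial_u\gamma(u,h)|+|\partial_u^2\gamma(u,h)|\le C\kappa\jb{h}^{2\delta-1}$,
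\item[c)] $|\Gamma_{st}-\gamma(v_{st},s-t)|\le CT^{-1}\jb{s-t}^{2\delta}$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof:} By symmetry we may assume $h\ge0$ and $s\ge t$. For $0<\alpha<1/2$,
\begin{equation}\label{conv}
\sum_{l=0}^\infty\jb{l}^{\alpha-1}\jb{l+h}^{\alpha-1}
\le\jb{h}^{\alpha-1}\sum_{l=0}^h\jb{l}^{\alpha-1}+\sum_{l>h}\jb{l}^{2\alpha-2}
\le C\jb{h}^{2\alpha-1}.
\end{equation}
Since $\Gamma_{st}=\sum_l\psi_{t,T,l}\,\psi_{s,T,l+s-t}$, part a) follows from \eqref{A1},
\eqref{A2} and \eqref{conv} with $\alpha=d$.

If $\kappa=0$, then $\gamma(u,h)$ does not depend on $u$ and b) is trivial. Otherwise we
differentiate the series for $\gamma$ termwise. The functions $\psi_l,\psi_l',\psi_l''$ are
bounded by $C\jb{l}^{\delta-1}$, so b) follows from \eqref{conv} with $\alpha=\delta$.

Finally, $s/T$ and $t/T$ lie within distance $\jb{s-t}/T$ of $v_{st}$. By \eqref{A1} and
the mean value theorem, both $\psi_{s,T,l}$ and $\psi_{t,T,l}$ differ from $\psi_l(v_{st})$
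by at most $CT^{-1}\jb{s-t}\jb{l}^{\delta-1}$. Replacing the two factors in the series for
$\Gamma_{st}$ one at a time and applying \eqref{conv} with $\alpha=\delta$ proves c).
\hfill$\Box$

\end{document}
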